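\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vphi}{\varphi}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf Fast Arnold diffusion in three time scale systems\\ by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Berti and Bolle showed that the slow actions of an isochronous Hamiltonian system with three time scales can drift in polynomial time, although the splitting determinant is exponentially small. We give a short, self-contained proof of their theorem by one constrained minimization of the action. It needs no exponentially small estimate, no finite dimensional reduction and no ergodization time. It also removes the Diophantine condition and gives a shorter diffusion time.

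\section{Introduction}

In \cite[Theorem 4.2]{BB2} Berti and Bolle constructed heteroclinic orbits of a three time scale system along which the slow actions drift at polynomial speed. The purpose of this note is to prove that theorem by elementary means.

The Hamiltonian is
\begin{equation}\label{H}
{\cal H}_\mu=\om\cdot I+\frac{p^2}{2}+(\cos q-1)(1+\mu f(\vphi)),
\qquad \om=\Big(\frac1{\sqrt\e},\ \e^a\beta\Big).
\end{equation}
Here $(\vphi,I)\in\T^n\times\R^n$, $(q,p)\in\T\times\R$, $\T=\R/2\pi\Z$ and $n\ge3$. The number $a>0$ and the vector $\beta\in\R^{n-1}\setminus\{0\}$ are fixed, while $\e,\mu>0$ are small. We write $\vphi=(\vphi_1,\psi)$, with $\vphi_1$ the fast angle and $\psi\in\T^{n-1}$ the slow ones. Every torus ${\cal T}_{I_0}=\{I=I_0,\ q=p=0\}$ is invariant. One asks for an orbit going from ${\cal T}_{I_0}$ to a distant torus ${\cal T}_{I_0'}$ of the same energy, and for a bound on its \emph{diffusion time} $T_d$.

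Systems with three time scales go back to \cite{CG}. The classical mechanism of Arnold \cite{Arn} requires transverse intersections of the whiskers of the tori, and here the splitting determinant is exponentially small in $1/\sqrt\e$; see \cite{GGM,BB1} and, for recent asymptotics, \cite{Gu}. The discovery of \cite{BB2} is that $T_d$ is nevertheless polynomial if $I_0$ and $I_0'$ have the same fast component. The proof there has four ingredients:
a Lyapunov--Schmidt reduction for multibump solutions;
an expansion of the homoclinic function which captures its exponentially small first harmonic in the fast angle (both from \cite{BB1});
a shadowing theorem under a non-uniform splitting condition;
and the ergodization estimate of \cite{BGW}.
Diffusion along directions of large splitting has since been studied by topological methods in \cite{CFG}, for systems with torsion.

We use none of these ingredients. For the same pairs of tori we obtain
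\[
T_d\le C\,\frac{|I_0'-I_0|}{\mu}\,\max\Big\{\frac1{\e^a|\beta|},\,|\ln\mu|\Big\}
\]
(Theorem \ref{general}), with no arithmetic condition on $\om$ and no relation between $\mu$ and $\e$. The theorem of Berti and Bolle, restated as Theorem \ref{main}, follows at once. There are three reasons why the proof is short.

$(i)$ As in \cite{BB2}, we look for a critical point of the action minus $(I_0'-I_0)\cdot A$, where $A$ is the initial phase of the oscillators. When the fast action has no net drift, this functional is \emph{periodic} in the fast phase $A_1$. We therefore minimize over the whole circle, which has no boundary. The exponentially small oscillation, which serves in \cite{BB2} to confine the critical point, is then not needed.

$(ii)$ It is now enough to know the action of one turn of the pendulum up to a small multiple of $\mu$. Completing a square gives this for arbitrary curves, so no approximate solutions have to be constructed.

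$(iii)$ Only the slow angles have to come back, only to a neighbourhood of fixed size, and only the total duration of the returns matters. The pigeonhole principle provides such returns for every frequency.

Several ideas below are borrowed. The functional, the choice of the number of transitions and the exclusion of boundary extrema by comparison follow \cite{BB1,BB2}. Minimization under constraints that turn out to be inactive is the method of Mather \cite{Ma} and Bessi \cite{Be}. It is applied to slowly oscillating systems in \cite{RCZ}, and diffusion orbits are found as local minima in \cite{BBB}. Completing the square is the device associated with Bogomolny \cite{Bo}. Recurrence of the inner dynamics is used, qualitatively, in \cite{GLS}. What we add is $(i)$, and the way it allows $(ii)$ and $(iii)$ to replace the splitting and ergodization estimates.

Section 2 contains three elementary lemmas. Section 3 states our hypothesis on $f$ and estimates the action of half a turn. The theorems are proved in Section 4.

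Throughout, $f\in C^1(\T^n)$. The letters $C,C_0$ and the symbol $O(\cdot)$ involve positive constants depending only on $n$ and $f$.

\section{Preliminaries}

Set
\[
W(q)=1-\cos q,\qquad \lambda=\e^a|\beta|,\qquad v=\beta/|\beta|,\qquad \nu=\mu+\sqrt\e+\lambda,
\]
so that $\om=(1/\sqrt\e,\lambda v)$. We always assume $\nu\le1/2$ and $\mu\sup|f|\le1/2$. Hamilton's equations give $\vphi(t)=\om t+A$, $p=\dot q$ and
\begin{equation}\label{motion}
\ddot q=(1+\mu f(\om t+A))\sin q,\qquad \dot I=\mu W(q)\nabla f(\om t+A).
\end{equation}
A \emph{curve} is a real function in $H^1_{\rm loc}$. The first equation in (\ref{motion}) is the Euler--Lagrange equation of
\[
S(q,A)=\int_\R L_A(q)\,dt\in[0,+\infty],\qquad
L_A(q)=\frac{\dot q^2}{2}+(1+\mu f(\om t+A))W(q).
\]
Since $\sin^2q\le2W(q)$, we have
\begin{equation}\label{basic}
|\dot q\sin q|\le\frac{\dot q^2}2+W(q)\le2L_A(q).
\end{equation}
Along a curve of finite action, $W(q)$ and its time derivative are therefore integrable, so $W(q)\to0$ at infinity. For such a curve $S(q,\cdot)$ is $C^1$, with
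\[
\partial_AS(q,A)=\mu\int_\R W(q)\nabla f(\om t+A)\,dt .
\]

\begin{lemma}\label{hetero}
Let $q$ solve the first equation in (\ref{motion}), with $S(q,A)<\infty$, and put $J=\partial_AS(q,A)$. Then $\om\cdot J=0$, and for every $I_0$ there is an orbit $(\om t+A,I(t),q(t),p(t))$ of ${\cal H}_\mu$ such that
\[
W(q)+p^2+|I-I_0|\le C\int_{-\infty}^tL_A(q),\qquad
W(q)+p^2+|I-I_0-J|\le C\int_t^{+\infty}L_A(q).
\]
\end{lemma}

\begin{proof}
Define $I$ by (\ref{motion}) and $I(-\infty)=I_0$; then $I(+\infty)=I_0+J$. By (\ref{motion}) and (\ref{basic}), the derivatives of $W(q)$, $p^2$ and $I$ are $O(L_A(q))$. The first two functions are integrable, so they tend to $0$ at $\pm\infty$. Integration gives the two bounds. Conservation of ${\cal H}_\mu$ gives $\om\cdot I_0=\om\cdot(I_0+J)$.
\end{proof}

\begin{lemma}\label{tail}
Suppose that $S(q,A)<\infty$ and that no modification of $q$ on $(\theta,+\infty)$ lowers $S(\cdot,A)$. Then
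\[
\int_t^{+\infty}L_A(q)\le Ce^{-(t-\theta)/C}\qquad(t\ge\theta).
\]
The same holds with time reversed.
\end{lemma}

\begin{proof}
Call the integral $E(t)$. Compare $q$ with the curve that leaves $q(t)$ at time $t$, moves affinely to a nearest point of $2\pi\Z$ in unit time, and stays there. This gives
$E(t)\le2\dist(q(t),2\pi\Z)^2\le CW(q(t))$.
Hence $E(\theta)\le2C$ and, by (\ref{basic}), $E\le-2C\dot E$ almost everywhere.
\end{proof}

\begin{lemma}\label{returns}
For each $\sigma>0$ there is an integer $N=N(\sigma,n)$ with the following property. For every $D>0$ and $k\ge1$ there are times $0=t_1<\dots<t_k\le N(k-1)D$ such that
\[
t_{i+1}-t_i\ge D,\qquad \dist(\lambda t_iv,\,2\pi\Z^{n-1})\le\sigma .
\]
\end{lemma}

\begin{proof}
Cover $\T^{n-1}$ by $N$ sets of diameter at most $\sigma$. One of them contains $\lambda jDv$ for $k$ indices $j_1<\dots<j_k$ in $\{0,\dots,N(k-1)\}$. Take $t_i=(j_i-j_1)D$.
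\end{proof}

\section{The condition on the fast average}

Our only hypothesis on $f$ concerns its average over the fast angle,
\[
g(\psi)=\frac1{2\pi}\int_0^{2\pi}f(\vphi_1,\psi)\,d\vphi_1 .
\]

\begin{condition}\label{cond}
The function $g$ has a strict local minimum.
\end{condition}

The next lemma shows that $g$ governs the least action needed to fall from $q=\pi$ to the equilibrium. As a test curve we use a truncated separatrix. Let $T=|\ln\mu|+1$, and let $X:[0,+\infty)\to[0,\pi]$ be the continuous function that equals $4\arctan e^{-t}$ on $[0,T-1]$, is affine on $[T-1,T]$ and vanishes on $[T,+\infty)$.

\begin{lemma}\label{half}
Fix $B\in\T^n$ and a sign, and write $\vphi(t)=(\vphi_1(t),\psi(t))=B\pm\om t$. For a curve $x:[0,+\infty)\to[0,\pi]$ with $x(0)=\pi$, set
\[
{\cal A}(x)=\int_0^{+\infty}L\,dt,\qquad L=\frac{\dot x^2}2+(1+\mu f(\vphi(t)))W(x).
\]
Then
\[
{\cal A}(x)\ge4+2\mu g(\psi(0))-C_0\mu\nu,\qquad
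{\cal A}(X)\le4+2\mu g(\psi(0))+C_0\mu\nu .
\]
\end{lemma}

\begin{proof}
The function $h(\vphi)=\int_0^{\vphi_1}(f(\xi,\psi)-g(\psi))\,d\xi$ is $C^1$ on $\T^n$. Evaluating $g$ and $h$ along $\vphi(t)$, put
\[
m=1+\frac\mu2\,g,\qquad
U=-4m\Big(1-\cos\frac x2\Big)\pm\mu\sqrt\e\,h\,W(x).
\]
We have $W(x)=2\sin^2(x/2)$ and $\pm\sqrt\e\,\frac{d}{dt}h=f-g+\sqrt\e\,\lambda\,v\cdot\nabla_\psi h$. Expanding the square below therefore gives the identity
\begin{equation}\label{square}
L=\frac12\Big(\dot x+2m\sin\frac x2\Big)^2+\dot U+R,
\end{equation}
where
\[
R=4\dot m\Big(1-\cos\frac x2\Big)
-\Big(\frac{\mu^2g^2}4+\mu\sqrt\e\,\lambda\,v\cdot\nabla_\psi h\Big)W(x)
\mp\mu\sqrt\e\,h\,\dot x\sin x .
\]
Now $\dot m=O(\mu\lambda)$, and $1-\cos(x/2)\le W(x)$ on $[0,\pi]$. By (\ref{basic}) it follows that $|R|\le C\mu\nu L$. Moreover $U(0)=-4-2\mu g(\psi(0))+O(\mu\nu)$, and $U(+\infty)=0$ if ${\cal A}(x)<\infty$. In that case, integrating (\ref{square}),
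\begin{equation}\label{integrated}
{\cal A}(x)=4+2\mu g(\psi(0))+\frac12\int_0^{+\infty}\Big(\dot x+2m\sin\frac x2\Big)^2dt
+O\big(\mu\nu(1+{\cal A}(x))\big).
\end{equation}

The lower bound is trivial if ${\cal A}(x)>5$, since $2\mu|g|\le1$. Otherwise it follows from (\ref{integrated}).

For the upper bound, note that ${\cal A}(X)=O(1)$. On $[0,T-1]$ we have $\dot X=-2\sin(X/2)=-2/\cosh t$, so $\dot X+2m\sin(X/2)=\mu g/\cosh t$. On $[T-1,T]$ this expression is $O(\mu)$, because $X(T-1)\le4\mu$, and afterwards it vanishes. The integral in (\ref{integrated}) is thus $O(\mu^2)=O(\mu\nu)$.
\end{proof}

\section{The diffusion theorem}

\begin{theorem}\label{general}
Let $f\in C^1(\T^n)$ satisfy Condition \ref{cond}. There are $\nu_0,C>0$, depending only on $n$ and $f$, such that the following holds whenever $\mu+\sqrt\e+\e^a|\beta|\le\nu_0$. For all $I_0,I_0'\in\R^n$ with $\om\cdot I_0=\om\cdot I_0'$ and $(I_0)_1=(I_0')_1$, there are an orbit $z(t)$ of ${\cal H}_\mu$ and times $\theta^-\le\theta^+$ such that
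\begin{equation}\label{decay}
\begin{aligned}
\dist(z(t),{\cal T}_{I_0})&\le Ce^{-(\theta^--t)/C}\qquad(t\le\theta^-),\\
\dist(z(t),{\cal T}_{I_0'})&\le Ce^{-(t-\theta^+)/C}\qquad(t\ge\theta^+),
\end{aligned}
\end{equation}
and
\begin{equation}\label{time}
T_d:=\theta^+-\theta^-\le C\,\frac{|I_0'-I_0|}{\mu}\,\max\Big\{\frac1{\e^a|\beta|},\,|\ln\mu|\Big\}.
\end{equation}
\end{theorem}

\begin{remark}
As in the proof in \cite{BB2}, $T_d$ is the time between the first and the last transition through $q=\pi$. By (\ref{decay}), for $0<\eta\le1/2$ the orbit goes from the $\eta$-neighbourhood of ${\cal T}_{I_0}$ to that of ${\cal T}_{I_0'}$ in time at most $T_d+C|\ln\eta|$.
\end{remark}

\begin{proof}
Translating $\psi$, we may assume that the strict local minimum of $g$ is at $0$. Choose $r>0$, then $\delta>0$, then $\sigma>0$, all depending only on $g$, such that
\begin{gather}
g(y)\ge g(0)+10\delta\qquad\text{if } r\le|y|\le2r,\label{well}\\
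|g(y)-g(y')|\le\delta/2\qquad\text{if } |y-y'|\le\sigma.\label{modulus}
\end{gather}
Take $\nu_0$ so small that the assumptions of Section 2 hold and $C_0\nu_0\le\delta$. Put
\[
\Delta=I_0'-I_0,\qquad k=\Big\lfloor\frac{r|\Delta|}{4\mu\delta}\Big\rfloor+1,\qquad
\ell=\frac r\lambda,\qquad D=2\ell+2T,
\]
and let $t_1,\dots,t_k$ be given by Lemma \ref{returns}. The \emph{windows} $[t_i-\ell,t_i+\ell]$ are at distance at least $2T$ from one another.

\medskip\noindent{\bf The variational problem.}
Call a curve $q$ on $\R$ \emph{admissible} if
\begin{equation}\label{constraints}
q(t_i-\ell)\le(2i-1)\pi\le q(t_i+\ell),\qquad i=1,\dots,k .
\end{equation}
Let
\[
K=\{A=(A_1,b)\ :\ A_1\in\T,\ b\in\R^{n-1},\ b\cdot v=0,\ |b|\le r\}.
\]
We minimize
\[
{\cal F}(q,A)=S(q,A)-\Delta\cdot A
\]
over admissible $q$ and $A\in K$. Since $\Delta_1=0$, the term $\Delta\cdot A$ is well defined on $K$, and $|\Delta\cdot A|\le r|\Delta|$.

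Let $\theta=(\theta_1,\dots,\theta_k)$ have $\theta_i$ in the $i$-th window. Define a curve $Q_\theta$ by
\[
Q_\theta(\theta_i-t)=2(i-1)\pi+X(t),\qquad Q_\theta(\theta_i+t)=2i\pi-X(t)\qquad(0\le t\le T),
\]
and by constants on the remaining intervals. It is nondecreasing and $Q_\theta(\theta_i)=(2i-1)\pi$, so it is admissible. Its action is finite.

A minimizer exists. Indeed, along a minimizing sequence $\dot q$ is bounded in $L^2(\R)$, and $q$ takes the value $\pi$ in the first window. Along a subsequence, $A$ converges, $q$ converges locally uniformly and $\dot q$ converges weakly. The constraints (\ref{constraints}) pass to the limit. By weak lower semicontinuity of the $L^2$ norm and Fatou's lemma, the limit is a minimizer. We denote it by $(q,A)$.

\medskip\noindent{\bf The action between two crossings.}
For $(A_1,b)\in K$ and $\theta$ as above, set
\[
s_i=\lambda(\theta_i-t_i)\in[-r,r],\qquad y_i=b+s_iv,\qquad u_i=4+2\mu g(y_i),
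\]
and put $\theta_0=-\infty$, $\theta_{k+1}=+\infty$, $u_0=u_{k+1}=0$. The slow phase at time $\theta_i$ is $y_i+\lambda t_iv$, which lies within $\sigma$ of $y_i$ on $\T^{n-1}$. We apply Lemma \ref{half} with $B=A+\om\theta_i$ and either sign. By (\ref{modulus}) and $C_0\nu\le\delta$, it gives
\[
{\cal A}(x)\ge u_i-2\mu\delta,\qquad {\cal A}(X)\le u_i+2\mu\delta .
\]
The second inequality shows that, for every $A\in K$ and every $\theta$,
\begin{equation}\label{upper}
\int_{\theta_i}^{\theta_{i+1}}L_A(Q_\theta)\le u_i+u_{i+1}+4\mu\delta,\qquad i=0,\dots,k .
\end{equation}

From now on $\theta$ is any choice of times, one in each window, with $q(\theta_i)=(2i-1)\pi$. Such times exist by (\ref{constraints}). We claim that
\begin{equation}\label{lower}
\int_{\theta_i}^{\theta_{i+1}}L_A(q)\ge u_i+u_{i+1}-4\mu\delta,\qquad i=0,\dots,k .
\end{equation}
For $0<i<k$, cut the interval at a time where $q=2i\pi$. Run along the first piece forward from $\theta_i$, and along the second backward from $\theta_{i+1}$. On each piece let $x=\dist(q,2\pi\Z)$, extended by zero beyond the cut. Then $|\dot x|\le|\dot q|$ and $W(x)=W(q)$, so the lower bound on ${\cal A}(x)$ gives (\ref{lower}). For $i=0$ and $i=k$ there is a single piece and no cut.

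\medskip\noindent{\bf The constraints are inactive.}
We make two comparisons.
\begin{itemize}
\item First compare $(q,A)$ with $(Q_{(t_1,\dots,t_k)},0)$, for which all the $y_i$ vanish. Summing (\ref{lower}) and (\ref{upper}) over $i$, and using $r|\Delta|\le4k\mu\delta$, we get
\[
4\mu\sum_{i=1}^k\big(g(y_i)-g(0)\big)\le8(k+1)\mu\delta+r|\Delta|\le20k\mu\delta .
\]
Hence $g(y_j)\le g(0)+5\delta$ for some index $j$.

\item Next fix $i\in\{1,\dots,k\}$. Let $\theta'$ be obtained from $\theta$ by changing $\theta_i$ to $t_i+s_j/\lambda$; this changes $y_i$ to $y_j$. Keep $A$, and replace $q$ by $Q_{\theta'}$ on $(\theta_{i-1},\theta_{i+1})$. The new curve is continuous. It is admissible, because each constraint involves a single time and is satisfied by both $q$ and $Q_{\theta'}$. Minimality, (\ref{lower}) and (\ref{upper}) give
\[
u_{i-1}+2u_i+u_{i+1}-8\mu\delta\le u_{i-1}+2u_j+u_{i+1}+8\mu\delta,
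\]
that is, $g(y_i)\le g(y_j)+4\delta\le g(0)+9\delta$.
\end{itemize}
Since $|y_i|^2=|b|^2+s_i^2\le2r^2$, (\ref{well}) forces $|y_i|<r$. Thus $|b|<r$, and $|s_i|<r$ for every $i$. This holds for every choice of the crossing times $\theta$. An equality in (\ref{constraints}) would allow a choice with some $|s_i|=r$, so all the inequalities (\ref{constraints}) are strict.

\medskip\noindent{\bf The heteroclinic orbit.}
Small compactly supported variations of $q$ are admissible, so $q$ solves the first equation in (\ref{motion}). Let $z$ and $J=\partial_AS(q,A)$ be as in Lemma \ref{hetero}. The phase $A_1$ ranges over a circle, and $|b|<r$. Stationarity of ${\cal F}$ in $A$ therefore says that $J-\Delta$ is orthogonal to $(1,0)$ and to $\{0\}\times v^\perp$. It is also orthogonal to $\om$, by Lemma \ref{hetero} and the hypothesis $\om\cdot\Delta=0$. These vectors span $\R^n$ because $\lambda>0$. Hence $J=\Delta$, and $z$ is heteroclinic from ${\cal T}_{I_0}$ to ${\cal T}_{I_0'}$.

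Set $\theta^-=\theta_1$ and $\theta^+=\theta_k$. Any modification of $q$ after $\theta_k$ can be made admissible: reflect about the level $(2k-1)\pi$ those parts after $\theta_k$ that lie below it. This does not change the action, so no such modification lowers $S(\cdot,A)$. The same holds before $\theta_1$, reflecting about $\pi$ the parts that lie above it. Lemmas \ref{tail} and \ref{hetero} now give (\ref{decay}).

Finally, $\theta_k-\theta_1\le(N+1)(k-1)D$. This is trivial for $k=1$, and for $k\ge2$ it follows from $t_k\le N(k-1)D$ and $2\ell\le D$. Since $k-1\le r|\Delta|/(4\mu\delta)$ and $D\le C\max\{1/\lambda,|\ln\mu|\}$, we obtain (\ref{time}).
\end{proof}

The theorem of Berti and Bolle is a special case.

\begin{theorem}[{\cite[Theorem 4.2]{BB2}}]\label{main}
Let $n\ge3$ and $f(\vphi)=\sum_{j=1}^n\cos\vphi_j$. Suppose that $|\om\cdot l|\ge\gamma_\e|l|^{-\tau}$ for all $l\in\Z^n\setminus\{0\}$, where $\gamma_\e,\tau>0$, and that $\e$, $\mu\e^{-3/2}$ and $\mu\e^{-2a-1}$ are small enough. If $\om\cdot I_0=\om\cdot I_0'$ and $(I_0)_1=(I_0')_1$, then ${\cal T}_{I_0}$ is joined to ${\cal T}_{I_0'}$ by a heteroclinic orbit whose diffusion time satisfies
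\begin{equation}\label{BBtime}
T_d\le C\,\frac{|I_0'-I_0|}{\mu\,\e^{a+1/2}}\,
\max\Big\{\frac1{\gamma_\e\,\e^{(a+1/2)\tau}},\,|\ln\mu|\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Here $g=\sum_{j=2}^n\cos\vphi_j$ has a strict minimum at $(\pi,\dots,\pi)$, and the smallness assumptions give $\nu\le\nu_0$. So Theorem \ref{general} applies. Taking $l=(0,1,0,\dots,0)$ shows that $\gamma_\e\le\e^a|\beta|$. Since $\e\le1$, (\ref{time}) implies (\ref{BBtime}).
\end{proof}

\begin{remark}
For $\mu=\e^\kappa$ and a drift of order one, (\ref{time}) gives $T_d=O(\e^{-\kappa-a})$, with a constant depending also on $\beta$, $a$ and $\kappa$. This improves on (\ref{BBtime}) by a factor of order at least $\e^{-(a+1/2)(\tau+1)}$.

The auxiliary shadowing theorem \cite[Theorem 4.1]{BB2}, which is formulated in terms of maxima of the homoclinic function, is bypassed here and not reproved. The hypothesis $(I_0)_1=(I_0')_1$ is essential to our argument: without it ${\cal F}$ is not periodic in $A_1$, and the size of the splitting in the fast direction matters again.
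\end{remark}

\end{document}
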